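# How Weak Can the Portal Be? A Universal Thermalization Floor for Annihilation to Darker Sectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Dark matter that freezes out into a darker sector can escape direct searches, because its portal to the Standard Model (SM) takes no part in the annihilation. The portal must still carry heat. The smallest coupling that does so, the thermalization floor, has so far been computed one model at a time. We derive a floor for a vector portal that holds for any number of dark sectors and to all orders in their couplings. It follows from three sum rules for the in-medium propagator of the portal field. With the SM plasma treated at leading order, thermal contact at temperature $T$ requires $g_{BL}\ge7.2\times10^{-10}\,(\nu T/{\rm GeV})^{1/2}$ for $g_*=85$, where $\nu$ measures the dark heat capacity. One vector of mass $4T$ comes within a factor 2.5 of this value. For kinetic mixing, at the freeze-out temperature of 200 GeV dark matter, the floor is $\delta_1\ge1.9\times10^{-9}\sqrt\nu$. A mediator degenerate with the $Z$ boson comes within 20% of it. Guided by these optima, we realize *assisted depletion* and *darker conversion* with portals more than three orders of magnitude weaker than in the benchmarks of Feng and Zhang.

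## 1 Introduction

Direct searches [1] have excluded many models in which one coupling controls both the relic abundance of dark matter and its scattering on nuclei. Secluded annihilation [2] separates the two. Feng and Zhang [3] extended this idea to a hidden sector that annihilates into a darker, concealed sector. They identified two regimes, assisted depletion and darker conversion, and gave benchmarks for 1–200 GeV dark matter with portal couplings between $10^{-6}$ and $10^{-4}$.

Their Boltzmann equations assign one temperature to all sectors. This requires the portal to exchange heat with the SM faster than the Universe expands. One might hope that further darker sectors, with more mediators or stronger interactions, could maintain that exchange through an ever weaker portal. We show that they cannot, and we locate the limit.

Evans, Gori and Shelton [4] computed the thermalization floor for two minimal models with a light mediator, to an estimated factor of two. Later work treated a $B-L$ portal [5], refined the dark photon case [6], and evolved the full phase space [7]. Each of these calculations fixes the dark particle content and expands in the dark coupling. Smaller portals are possible if thermal contact is abandoned [5, 8, 9]. Here we keep it, as in [3], and allow an arbitrary dark sector. There are two main results.

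- **A universal ceiling on the heat flow.** The heat that a vector portal delivers to any dark sector is bounded by a quantity computed in the SM alone. The bound includes decays, inverse decays, scattering on dark particles, and collective modes of a strongly coupled dark plasma.
- **Near saturation.** One narrow vector reaches the resulting floor within a factor 2.5 for $B-L$. For kinetic mixing at $T=M_Z/10$, it does so within 20%.

Electromagnetic sum rules have been used to bound dark matter scattering in detectors and stars [10, 11], and radiative heat transfer between bodies [12]. We borrow that strategy, with the dark sector as the unknown medium. In ordinary matter the longitudinal sum rule has no universal upper limit, because of overscreening [10, 13]. For a relativistic plasma we remove this obstacle by a reflection positivity argument, akin to the infrared bounds of [14].

Section 2 gives the general bound. Sections 3 and 4 apply it to the two portals of [3]. Section 5 discusses its range of validity and presents benchmarks, and Section 6 concludes. The derivations are collected in the Appendix.

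## 2 Heat flow between visible and dark sectors

### 2.1 Portal interactions

Consider

$$
\mathcal L=\mathcal L_{\rm SM}+\mathcal L_{\rm dark}-X_\mu\mathcal J^\mu ,\tag{2.1}
$$

where $\mathcal J$ is a conserved SM current that includes the portal coupling. The term $\mathcal L_{\rm dark}$ contains the hidden sector and all darker sectors. We make two assumptions.

1. The dark sector is a unitary, Lorentz-invariant local field theory. The abelian field $X$ has the kinetic term $-\frac14F_X^2$ and otherwise appears without derivatives.
2. The dark sector is in internal equilibrium at a temperature $T_D$, with no chemical potentials. This describes symmetric dark matter up to freeze-out.

The first assumption covers renormalizable models once the dark kinetic terms are diagonalized, with $X$ the normalized combination that couples to $\mathcal J$. A dark kinetic mixing $\delta_2$ thus rescales the portal coupling by $(1-\delta_2^2)^{-1/2}$. Mass mixing, Higgs fields, Yukawa couplings and confining forces are unrestricted.

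The portal coupling is normalized at the cutoff of the dark theory, which we take far above $T$. For a set of narrow vectors, its square is the sum of their squared couplings to the SM current.

### 2.2 General constraints

Let $\sigma_T(\omega,k)$ be the spectral function of one transverse component of $X$ in the dark plasma. Let $\sigma_L=-{\rm Im}\,(1/\epsilon_L)$ be that of its longitudinal electric field. A free vector of mass $M$ has

$$
\sigma_T=\pi\,\delta(\omega^2-k^2-M^2),\qquad \sigma_L=M^2\sigma_T .\tag{2.2}
$$

Let $\rho_T$ and $\rho_L$ be the SM spectral functions of a transverse component of $\mathcal J$ and of $\mathcal J^0/k$. All four functions are nonnegative for $\omega>0$.

To second order in the portal, the heat entering the dark sector per unit time and volume is

$$
Q=\int\!\frac{d^3k}{(2\pi)^3}\int_0^\infty\!\frac{2\,d\omega}{\pi}\,\omega\,
\bigl(2\sigma_T\rho_T+\sigma_L\rho_L\bigr)\,(n-n_D),\tag{2.3}
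$$

where $n$ and $n_D$ are Bose distributions at $T$ and $T_D$. For every dark sector satisfying our assumptions and every $k$,

$$
\int_0^\infty\!\frac{2\,d\omega}{\pi}\,\omega\,\sigma_T=1,\qquad
\int_0^\infty\!\frac{2\,d\omega}{\pi}\,\frac{\sigma_T}{\omega}\le\frac1{k^2},\qquad
\int_0^\infty\!\frac{2\,d\omega}{\pi}\,\frac{\sigma_L}{\omega}\le1 .\tag{2.4}
$$

Both statements are derived in Appendix A.1.

The derivative $\partial_Tn=\omega^{-1}(u/\sinh u)^2$, with $u=\omega/2T$, increases with $T$. Hence $n-n_D\le(T-T_D)\,\partial_Tn$ for $T_D\le T$. Define $\Phi_{T,L}=\rho_{T,L}\,\partial_Tn$. Apply the first sum rule to the transverse term at $\omega>k$, the second to the transverse term at $\omega<k$, and the third to the longitudinal term. For all $T_D\le T$ this gives

$$
\boxed{\;Q\le K_{\max}\,(T-T_D),\qquad
K_{\max}=\int\!\frac{d^3k}{(2\pi)^3}\Bigl[2\sup_{\omega>k}\Phi_T+\frac{2}{k^2}\sup_{\omega<k}\omega^2\Phi_T+\sup_{\omega>0}\omega^2\Phi_L\Bigr].\;}\tag{2.5}
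$$

This is the central result. No dark mass or dark coupling appears in $K_{\max}$, and no expansion in SM couplings has yet been made.

For the SM we now use leading-order fermion pair annihilation and scattering, with exact Fermi statistics. Let

$$
G(s)=\tfrac12\sum_f|g_f(s)|^2,\qquad s=\omega^2-k^2,\tag{2.6}
$$

where the sum runs over Weyl fermions and $g_f$ is their coupling to $X$. For constant $G$, Appendix A.2 gives

$$
K_{\max}\le\frac{380}{24\pi^3}\,G\,T^4<0.511\,G\,T^4 .\tag{2.7}
$$

### 2.3 The thermalization floor

Write the dark heat capacity as $c_D=(2\pi^2/15)\,\nu T^3$. Each relativistic bosonic state contributes 1 to $\nu$, and each fermionic state contributes $7/8$.

A small temperature difference relaxes at the rate $K/c_D$, where $K=\lim_{T_D\to T}Q/(T-T_D)$ is the thermal conductance. We define thermal contact in the usual way, by requiring this rate to exceed the Hubble rate. Since $K\le K_{\max}$, a necessary condition is

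$$
K_{\max}\ge c_DH,\qquad H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}.\tag{2.8}
$$

Additional energy density in the Universe only strengthens this condition.

The bound also limits the heating of a sector that starts cold. Take dark radiation with constant $\nu$, constant $g_*$ and $G$, and negligible back-reaction on the SM. With $\xi=T_D/T$, energy conservation and (2.5) give

$$
\frac{d\xi^4}{d\ln a}\le4\,\frac{K_{\max}}{c_DH}\,(1-\xi),
$$

where $c_D$ is evaluated at $T$. The ratio $K_{\max}/(c_DH)$ grows in proportion to $a$. Integrating from $\xi=0$,

$$
T_D/T\le\sqrt2\,(g/g_{\min})^{1/2},\tag{2.9}
$$

where $g_{\min}(T)$ is the portal coupling that saturates (2.8). Well below the floor, such a sector stays colder than the SM however strongly it interacts with itself.

## 3 The $U(1)_x\times U(1)_c$ framework and its extensions

Take the portal $-\frac12\delta_1F_XF_Y$. Shifting the hypercharge field brings it to the form (2.1), with $\mathcal J=-\delta_1g_YJ_Y$. Including $Z$ exchange, and up to an overall sign,

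$$
g_f(s)=\delta_1g_Y\bigl[c_W^2Q_f-(T_f^3-s_W^2Q_f)P(s)\bigr],\qquad
P=\frac{s}{s-M_Z^2+iM_Z\Gamma_Z}.\tag{3.1}
$$

We work at $T=M_Z/10\simeq9.1$ GeV, the freeze-out temperature of 200 GeV dark matter. We omit the Boltzmann-suppressed $t$, $W$ and $h$, and treat the other fermions as massless. For $s_W^2=0.231$,

$$
G=\delta_1^2g_Y^2\bigl(A-2B\,{\rm Re}P+C|P|^2\bigr),\qquad (A,B,C)=(3.942,\ 0.738,\ 1.826).\tag{3.2}
$$

At the $Z$ pole the bracket is about 2440.

A sharp peak in the SM response makes (2.5) nearly exact, because one dark pole placed on the peak reaches the dominant suprema for all $k$ at once. Appendices A.3 and A.4 give

$$
K_{\max}\le2.47\times10^4\,\frac{\delta_1^2g_Y^2T^4}{24\pi^3},\qquad
K_{M=M_Z}\ge1.80\times10^4\,\frac{\delta_1^2g_Y^2T^4}{24\pi^3}.\tag{3.3}
$$

The second inequality holds for a vector whose mass offset from $M_Z$ and whose dark width are both much smaller than $\Gamma_Z$. With $g_Y^2=0.128$ and $g_*=85$,

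$$
\boxed{\;\delta_1\ge1.9\times10^{-9}\sqrt\nu\ \ \text{is necessary for every dark sector.}\;}\tag{3.4}
$$

For the $Z$-degenerate mediator, $\delta_1=2.2\times10^{-9}\sqrt\nu$ is sufficient. The two values differ by less than 20%.

For comparison, a mediator of mass $4T$ gives a coefficient of at most 350 in (3.3). At equal heat capacity, the degenerate mediator therefore works with a seven times smaller mixing. The enhanced decay of a dark photon near $M_Z$ is known [15]. The new statement is that no arrangement of darker sectors improves on it by more than 20% at this temperature.

## 4 The $U(1)_{B-L}\times U(1)_c$ framework and its extensions

Here $\mathcal J=g_{BL}J_{BL}$. As in [3], we neglect kinetic mixing with hypercharge. We take the right-handed neutrinos to be heavy. The charged leptons, left-handed neutrinos and five quark flavors give

$$
G=\bigl(3+\tfrac32+\tfrac53\bigr)g_{BL}^2=\tfrac{37}{6}\,g_{BL}^2 .\tag{4.1}
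$$

The estimate (2.7) remains valid when fermion masses are included. For temperatures between the QCD crossover and about 10 GeV, Eqs. (2.7) and (2.8) give

$$
\boxed{\;g_{BL}\ge7.2\times10^{-10}\,\sqrt\nu\,\Bigl(\frac{g_*}{85}\Bigr)^{1/4}\Bigl(\frac{T}{\rm GeV}\Bigr)^{1/2}.\;}\tag{4.2}
$$

Now let $X$ be a narrow vector of mass $4T$, weakly coupled to the rest of the dark sector. When its decay products are light, Appendix A.3 shows that

$$
K\ge\frac{62}{24\pi^3}\,G\,T^4 .\tag{4.3}
$$

This sector is in thermal contact once $g_{BL}$ exceeds (4.2) by the factor $\sqrt{380/62}<2.5$. The vector itself contributes about 1.2 to $\nu$. For any larger $\nu$, the smallest coupling over all dark sectors is thus fixed within a factor 2.5.

Since freeze-out occurs at $T\simeq m/22$, this mediator has about one fifth of the dark matter mass. The benchmarks $d1$, $d2$ and $e1$ of [3] already contain a vector $Z_c'$ with that mass. It reaches the SM, however, only through a second small mixing, and carries a fraction below $10^{-6}$ of the first sum rule in (2.4). Nearly all of the spectral weight sits in a heavier boson that plays little part in freeze-out.

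We therefore replace the dark kinetic mixing by a Stueckelberg mass mixing. Choose the light eigenstate to be

$$
Z'=X\cos\theta+C\sin\theta ,\tag{4.4}
$$

where $C$ is the $U(1)_c$ gauge field, and make the other eigenstate much heavier than the dark matter. Then $Z'$ couples to the SM with strength $g_{BL}\cos\theta$ and to the concealed fermion $\chi_c$ with strength $g'=g_c\sin\theta$. For $g_c=1$ and $g'\le0.3$, it carries at least 91% of the spectral weight.

Give $Z'$ the mass and dark coupling that $Z_c'$ has in [3], and keep the scalar $\phi$ and its Yukawa couplings. The reactions that set the abundance are then unchanged:

$$
\chi_x\bar\chi_x\leftrightarrow\phi\phi,\qquad
\chi_x\bar\chi_x\leftrightarrow\chi_c\bar\chi_c,\qquad
\phi\leftrightarrow\chi_c\bar\chi_c,\qquad
\chi_c\bar\chi_c\leftrightarrow Z'Z' .\tag{4.5}
$$

Assisted depletion and darker conversion both carry over, provided $Z'$ stays near equilibrium with the SM.

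## 5 Phenomenology

### 5.1 Range of validity

**SM plasma corrections.** Equation (2.5) holds for the full SM spectral functions, but our numerical constants use their leading-order form. They omit QCD corrections, medium corrections to the $Z$ width, and the photon plasmon. The plasmon could matter if the dark spectral weight were tuned to follow the photon dispersion relation.

The following is an estimate, and not part of the derivation. The photon emission rate of [16] corresponds to ${\rm Im}\,\Pi_\gamma\approx0.03\,T^2$ at $\alpha_s=0.2$. The plasmon peak is then $\rho_T\approx g_{BL}^2T^2$ for $B-L$. Perfect tuning at every $k$ would add about 90 to the constant 380, lowering (4.2) by about 10%. The corresponding change in (3.4) is a few per cent.

**Other histories.** The floors do not apply to a sector populated by other interactions that freezes out with no SM contact [8, 9]. They also weaken as $\sqrt\nu$ when every dark state is far heavier than $T$.

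### 5.2 Benchmark analysis

At the floor itself, thermal contact is marginal. To use single-temperature Boltzmann equations we require a small departure from equilibrium.

The $Z'$ is by far the most abundant dark species at freeze-out. With classical statistics, its distribution obeys

$$
(\partial_t-Hk\,\partial_k)f=-\frac{\Gamma M}{E}\,(f-f_{\rm eq}),\qquad \Gamma=\frac{GM}{12\pi},
$$

where $G$ now includes the factor $\cos^2\theta$. Put $f=f_{\rm eq}(1+\Delta)$. To first order, the left side is $-HM^2f_{\rm eq}/(ET)$, so

$$
\Delta=\frac{12\pi H}{G\,T}.\tag{5.1}
$$

This lag is independent of momentum and decreases as the Universe cools. It acts as a small chemical potential, which shifts $m/T_f\simeq22$ by an amount of order $\Delta$. For $\Delta\lesssim0.1$ we therefore estimate a change in the relic density of a few per cent.

| Model | Dark masses | $M_{Z'}$ | $g'$ | $T_f$ | Portal in [3] | Portal here | Floor$/\sqrt\nu$ |
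|---|---|---|---|---|---|---|---|
| $d1$, assisted depletion | 100, 40, 90 | 20 | 0.3 | 4.5 | $10^{-4}$ | $2\times10^{-8}$ | $1.5\times10^{-9}$ |
| $d2$, darker conversion | 100, 40, 90 | 20 | 0.138 | 4.5 | $10^{-4}$ | $2\times10^{-8}$ | $1.5\times10^{-9}$ |
| $e1$, assisted depletion | 10, 4, 9 | 2 | 0.3 | 0.45 | $10^{-5}$ | $8\times10^{-9}$ | $4\times10^{-10}$ |
| $z$, secluded | $m_c=200$ | $M_Z$ | 0.305 | 9.1 | $\ge4\times10^{-5}$ | $4\times10^{-9}$ | $1.9\times10^{-9}$ |

*Table 1. Masses and temperatures are in GeV. The first three rows list $(m_x,m_c,m_\phi)$ and use the $B-L$ portal. Model $z$ uses kinetic mixing and is compared with the 200 GeV benchmarks of [3]. All rows have $\Delta\lesssim0.1$. For $e1$ we take $g_*=60$ and count only leptonic decays in $\Delta$.*

The relic densities of the first three models are those computed in [3], which we have not recomputed. Model $z$ is a new spectrum in which $\chi_c$ is the only dark fermion. Its annihilation cross section [4],

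$$
\sigma v=\frac{g'^4}{4\pi m_c^2}\,\frac{(1-r^2)^{3/2}}{(2-r^2)^2},\qquad r=\frac{M_{Z'}}{m_c},\tag{5.2}
$$

takes the thermal value for Dirac dark matter, $4.4\times10^{-26}\,{\rm cm^3/s}$.

In all four models $Z'$ decays long before nucleosynthesis. The $\chi_c$–nucleon cross section is below $10^{-49}\,{\rm cm}^2$, except in $e1$. There it is about $3\times10^{-47}\,{\rm cm}^2$, for a 4 GeV component that makes up less than 1% of the dark matter.

A weaker portal does not reduce annihilation signals, so indirect limits apply as they did before, and we do not reanalyze them. We omit model $e2$ of [3] for this reason. Equation (5.2) gives it $\sigma v\simeq8\times10^{-26}\,{\rm cm^3/s}$ at 4 GeV. This violates the Planck limit $f_{\rm eff}\,\sigma v/2m_c<3.2\times10^{-28}\,{\rm cm^3\,s^{-1}\,GeV^{-1}}$ [17] for any deposition efficiency $f_{\rm eff}\gtrsim0.04$.

## 6 Conclusion

A darker sector can take over the annihilation of dark matter, but it has little freedom to improve thermal contact with the SM. The portal field has a fixed total spectral weight, and dark interactions can only redistribute it. This leads to the bound (2.5), valid for any number of dark sectors at any dark coupling.

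With the SM at leading order, the bound fixes the smallest $B-L$ coupling within a factor 2.5. At the freeze-out temperature of 200 GeV dark matter, it fixes the smallest kinetic mixing within 20%. The mechanism of [3] can operate with portals more than three orders of magnitude below its original benchmarks, and Eqs. (3.4) and (4.2) state how much further any extension could go. Closing the remaining factor for $B-L$ would require either a dark plasma that outperforms a single pole, or additional constraints relating different momenta.

## Appendix A: Heat exchange with multiple dark sectors

### A.1 Heat flow and sum rules

**Heat flow.** In Coulomb gauge, the interaction linear in the portal is

$$
H_{\rm int}=\int d^3x\,\bigl[-\boldsymbol{\mathcal J}\cdot\mathbf X_T+\mathcal J^0(-\nabla^2)^{-1}q_D\bigr],
$$

where $q_D=\nabla\cdot\mathbf E_X$ is the total dark charge density, including Higgs or Stueckelberg contributions. At each momentum there are three products of a dark operator and an SM operator. Rotational symmetry removes cross terms between transverse and longitudinal modes.

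For each product, the thermal Wightman functions are $2\sigma(1+n_D)$ and $2\rho(1+n)$. The golden rule gives the energy flow

$$
\int_0^\infty\frac{d\omega}{2\pi}\,4\omega\,\sigma\rho\,\bigl[(1+n_D)n-n_D(1+n)\bigr].
$$

Summing over modes yields (2.3). The states used are exact eigenstates of the two uncoupled sectors.

**First sum rule.** By assumption 1, the only term in the Hamiltonian that fails to commute with $X_T$ is $\frac12\mathbf E_X^2$. For a normalized real mode, $[X_T,[H,X_T]]=1$. The thermal expectation value of this identity is the first relation in (2.4).

**Static correlators.** Take $\mathbf k$ along $z$ and $\beta=1/T_D$. In the Euclidean theory define

$$
D_a(k)=\int_0^\beta\! d\tau\int d^3x\;e^{-ikz}\,\langle X_a(\tau,\mathbf x)X_a(0)\rangle_c ,\qquad a\in\{\tau,x,y\}.
$$

These correlators are gauge invariant, since $\partial_a\lambda$ integrates to zero over $\tau,x,y$.

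At zero chemical potential the Euclidean action is rotationally invariant, so $z$ may serve as the time direction. The corresponding Hamiltonian $H_z$ is that of the same unitary theory on a space with one compact direction of length $\beta$. It is self-adjoint and bounded below. In a transverse box of area $L^2$, the operators

$$
\mathcal A_a=(\beta L^2)^{-1/2}\int d\tau\,dx\,dy\;X_a
$$

are Hermitian and again satisfy $[\mathcal A_a,[H_z,\mathcal A_a]]=1$. If $X$ is massless, we regulate this mode with a small Stueckelberg mass, on which the result does not depend.

Insert eigenstates of $H_z$ with excitation energies $E_j\ge0$. Then

$$
D_a(k)=\sum_j\frac{w_j}{k^2+E_j^2},\qquad w_j=2E_j|\langle j|\mathcal A_a|0\rangle|^2\ge0,\qquad\sum_jw_j=1 .
$$

Consequently

$$
0\le D_a(k)\le1/k^2 .\tag{A.1}
$$

**Second sum rule.** For any Hermitian operator $O$ with spectral function $\sigma_O$, the thermal Lehmann representation gives

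$$
\int_0^\beta d\tau\,\langle O(\tau)O(0)\rangle_c\ge\int_0^\infty\frac{2\,d\omega}{\pi}\,\frac{\sigma_O}{\omega}.\tag{A.2}
$$

The difference is a nonnegative sum over degenerate states. Taking $O=X_T$ and using the upper bound in (A.1) proves the second relation.

**Third sum rule.** Add a weak static external charge $j$ with wave number $k$. Let $\chi$ be the left side of (A.2) for $O=q_D/k$. In the Hamiltonian description, the free energy changes by $\frac12|j|^2(1-\chi)/k^2$.

In the path integral, the same charge inserts $\exp(i\int jX_\tau)$, and the change is $\frac12|j|^2D_\tau$. Therefore $\chi=1-k^2D_\tau$. The lower bound in (A.1) gives $\chi\le1$, and (A.2) proves the third relation.

### A.2 The SM response

Set $T=1$. Let $f$ be the Fermi distribution, $E_\pm=(\omega\pm kc)/2$ and $v^2=1-4m_f^2/s$. For one fermion species, two-body phase space gives the standard one-loop spectral functions. For $s>4m_f^2$,

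$$
n\begin{pmatrix}\rho_T\\ \rho_L\end{pmatrix}=\frac{G}{32\pi}\int_{-v}^{v}\!dc\begin{pmatrix}s\,(2+c^2-v^2)\\ 2(1-c^2)\end{pmatrix}f(E_+)f(E_-).\tag{A.3}
$$

For $s<0$, the crossed process gives

$$
n\begin{pmatrix}\rho_T\\ \rho_L\end{pmatrix}=\frac{G}{16\pi}\int_{v}^{\infty}\!dc\begin{pmatrix}|s|\,(2+c^2-v^2)\\ 2(c^2-1)\end{pmatrix}f(E_+)\bigl[1-f(E_+-\omega)\bigr].\tag{A.4}
$$

Both functions vanish for $0<s<4m_f^2$. For massless fermions these formulas reproduce the vacuum value $\rho_T=Gs/12\pi$ and the hard-thermal-loop Landau damping.

Use $f(E)\le e^{-E}$ and $1-f\le1$. The resulting integrals are bounded by their values at $v=1$. Define $F_{T,L}=12\pi\Phi_{T,L}/G$ and

$$
p(\omega)=\frac{\omega^3}{e^\omega-1},\qquad h(\omega)=\frac{\omega^3}{2\sinh(\omega/2)} .
$$

Since $\partial_Tn=\omega n(1+n)$, we obtain

$$
\omega>k:\qquad \omega^2F_T\le s\,p(\omega),\qquad \omega^2F_L\le p(\omega),\tag{A.5}
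$$

$$
\omega<k:\qquad \omega^2F_T\le3(k^2-\omega^2)\frac{k^2+2k+4}{k^3}e^{-k/2}h(\omega),\qquad
\omega^2F_L\le12\,\frac{k+2}{k^3}e^{-k/2}h(\omega).\tag{A.6}
$$

Elementary maximization shows that $h\le\min\{\omega^2,\ 2.21\,\omega,\ 10.8\}$, and that $h$ increases for $\omega\le5.9$. Likewise $p\le1.43$, and $p$ decreases for $\omega\ge3$.

Write $K_{\max}\le G\,(2I_a+2I_b+I_L)/24\pi^3$, with one integral for each term in (2.5).

**Transverse, timelike.** Put $\omega=k+u$. Then $s\omega=u^3+3ku^2+2k^2u$ and $e^\omega-1\ge e^u(e^k-1)$. Maximizing each $u^je^{-u}$ separately gives

$$
I_a=\int_0^\infty\!\frac{k^2dk}{e^k-1}\Bigl(\frac{27}{e^3}+\frac{12k}{e^2}+\frac{2k^2}{e}\Bigr)
=\frac{54\zeta(3)}{e^3}+\frac{4\pi^4}{5e^2}+\frac{48\zeta(5)}{e}<32.1 .
$$

**Transverse, spacelike.** The bounds on $h$ imply

$$
(k^2-\omega^2)h\le\min\Bigl\{\frac{k^4}{4},\ 2.21\,\frac{2k^3}{3\sqrt3}\Bigr\}.
$$

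Use the first for $k<4$ and the second for $k>4$:

$$
I_b=\tfrac34\bigl(144-816\,e^{-2}\bigr)+2.552\times112\,e^{-2}<63.9 .
$$

**Longitudinal.** For $k\le5$, the spacelike supremum is at most $12(k+2)/(e^k-1)$. For $k\le3$ this quantity exceeds 1.43, so it also bounds the timelike supremum. For $k\ge3$, the timelike supremum is at most $p(k)$.

For $5\le k\le18$, the spacelike supremum is at most $129.6\,(k+2)k^{-3}e^{-k/2}$, which is less than $p(k)$. Indeed, $k^6e^{-k/2}/(k+2)$ is log-concave and exceeds 180 at both endpoints. Thus

$$
\sup_\omega\omega^2F_L\le\frac{\max\{12(k+2),\,k^3\}}{e^k-1}\qquad(k\le18).
$$

The two entries cross between $k=4$ and $k=4.25$. Splitting the integral at $k=4$ therefore omits less than 0.60. The spacelike term at $k>18$ adds less than 0.04. Expanding the Bose factor in exponentials,

$$
I_L\le12\int_0^4\frac{k^3+2k^2}{e^k-1}\,dk+\int_4^\infty\frac{k^5\,dk}{e^k-1}+0.64\le92.72+94.58+0.64<188 .
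$$

The total is less than $2(32.1+63.9)+188=380$, which proves (2.7).

### A.3 One narrow vector

Let $x=M/T$ and $E=\sqrt{k^2+x^2}$. Inserting (2.2) and the massless form of (A.3) into (2.3) gives

$$
K=\frac{G(M^2)}{24\pi^3}\,I_1(x),\qquad
I_1=3x^2\int_0^\infty\! k^2dk\;E\,(1+n)\int_{-1}^1\frac{dc}{2}\,f(E_+)f(E_-).
$$

We use $1+n\ge1$ and $f(E_+)f(E_-)\ge e^{-E}(1-e^{-E_+}-e^{-E_-})$. The measure $(k^2dk/E)(dc/2)$ equals $dE_+dE_-$ on the region $4E_+E_-\ge x^2$. On that region,

$$
\int dE_+dE_-\,e^{-\beta_1E_+-\beta_2E_-}=\frac{x\,K_1\bigl(x\sqrt{\beta_1\beta_2}\bigr)}{\sqrt{\beta_1\beta_2}},
$$

where $K_j$ with a numerical index denotes a modified Bessel function. Apply $(\partial_{\beta_1}+\partial_{\beta_2})^2$ at $(\beta_1,\beta_2)=(1,1)$ and $(2,1)$. With $z=\sqrt2\,x$, this yields

$$
I_1(x)\ge3x^4\Bigl[xK_1(x)+3K_2(x)-\tfrac98\,zK_3(z)+K_2(z)\Bigr].\tag{A.7}
$$

At $x=4$ the bracket is $0.10214-0.02119$, so $I_1>62$. This proves (4.3).

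At $x=10$ the bracket is $(2.5102-0.0488)\times10^{-4}$, so $I_1>7.38$. Multiplying by 2440 gives the second inequality in (3.3).

In the other direction, $I_1\le3x^4[xK_1(x)+3K_2(x)]/(1-e^{-x})$, which is about 80 at $x=4$. The bracket in (3.2) is then 4.3, giving the comparison value in Section 3.

### A.4 The $Z$ pole

Set $x=M_Z/T=10$, $y=s/M_Z^2$ and $\gamma=\Gamma_Z/M_Z=0.02737$. Measure $G$ in units of $\delta_1^2g_Y^2$.

For $y\le\frac12$ we have $|P|\le1$. For $y\ge4$ we have ${\rm Re}P>0$ and $|P|\le\frac43$. In both regions $G<7.3$, so by Appendix A.2 they contribute at most $7.3\times380=2774$ to $24\pi^3K_{\max}$.

Now take $\frac12<y<4$ and let $E=\sqrt{k^2+x^2}$. Below the pole, $E-x(1-\sqrt y)\le\omega\le E$. Above it, $\omega^j/(e^\omega-1)$ decreases for $j=1,3$. Equation (A.5) therefore bounds the contribution of this window by

$$
\frac{\widehat G}{1-e^{-7}}\int_0^\infty k^2dk\,(2x^2+E^2)\,Ee^{-E},\qquad
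\widehat G=\sup_{1/2<y<4}G\,\max\bigl\{y,\ e^{10(1-\sqrt y)}\bigr\}.
$$

The integral equals

$$
3x^4(xK_1+3K_2)+3x^3(xK_4-K_3)=7.531+1.054=8.585,
$$

with all Bessel functions evaluated at $x=10$.

To bound $\widehat G$, put $t=(y-1)/\gamma$. Equation (3.2) becomes

$$
G=A+\frac{C}{\gamma^2}\,\frac{y^2-2(B/C)\,y(y-1)}{1+t^2}.
$$

Since $0<2B<C$, the numerator is at most 1 for $y<1$ and at most $y^2$ for $y>1$. After multiplying by the weight in $\widehat G$, the fraction is bounded by

$$
\frac{e^{0.161|t|}}{1+t^2}\le1.007\quad(-18.3\le t\le0),\qquad
\frac{(1+\gamma t)^3}{1+t^2}\le1.002\quad(0\le t\le110).
$$

The weight itself never exceeds 19. Hence $\widehat G\le1.007\,C/\gamma^2+19A<2540$. Adding the two contributions,

$$
24\pi^3K_{\max}\le2540\times8.60+2774<2.47\times10^4 ,
$$

which is the first inequality in (3.3).

## References

[1] LZ Collaboration, arXiv:2410.17036.

[2] M. Pospelov, A. Ritz and M. B. Voloshin, *Secluded WIMP dark matter*, arXiv:0711.4866.

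[3] W.-Z. Feng and Z.-H. Zhang, *Annihilating to the darker: thermal relic dark matter with an ultraweak portal to the Standard Model*, arXiv:2409.17217.

[4] J. A. Evans, S. Gori and J. Shelton, *Looking for the WIMP next door*, arXiv:1712.03974.

[5] J. A. Evans, C. Gaidau and J. Shelton, *Leak-in dark matter*, arXiv:1909.04671.

[6] A. Alenezi, C. Cesarotti, S. Gori and J. Shelton, arXiv:2504.00077.

[7] C. Myers and T. R. Slatyer, *Phase-space relic density for a secluded dark sector with no large mass hierarchy*, arXiv:2612.15642.

[8] A. Berlin, D. Hooper and G. Krnjaic, *Thermal dark matter from a highly decoupled sector*, arXiv:1609.02555.

[9] D. Hooper, G. Krnjaic and G. Montefalcone, *WIMP-like dark matter without thermalization at freeze-out*, arXiv:2605.20186.

[10] R. Lasenby and A. Prabhu, *DM-electron scattering in materials: sum rules and heterostructures*, arXiv:2110.01587.

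[11] W. DeRocco, M. Galanis and R. Lasenby, arXiv:2201.05167; B. A. Barker et al., arXiv:2608.05282.

[12] L. Zhang, F. Monticone and O. D. Miller, *All electromagnetic scattering bodies are matrix-valued oscillators*, arXiv:2211.04457.

[13] O. V. Dolgov, D. A. Kirzhnits and E. G. Maksimov, Rev. Mod. Phys. 53 (1981) 81.

[14] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.

[15] A. Kamada et al., *Mediator decay through mixing with degenerate spectrum*, arXiv:2404.06793.

[16] P. Arnold, G. D. Moore and L. G. Yaffe, arXiv:hep-ph/0111107.

[17] Planck Collaboration, arXiv:1807.06209.
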